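\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\actson}{\curvearrowright}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\title[Non-singular actions and vectors of minimal norm]
  {Non-singular actions of infinite permutation groups and vectors of minimal norm}
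\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40; Secondary 37A50, 03C15}
\keywords{non-singular actions, Roelcke precompact groups, weak closure, de Finetti theorem}

\begin{document}

\begin{abstract}
  We give a short, elementary proof of Tsankov's theorem that the non-singular actions of a Roelcke precompact, non-archimedean group are disjoint unions of actions induced from probability measure-preserving actions of open subgroups. In place of the classification of unitary representations and the lattice of algebraically closed sets, we use a non-zero vector of minimal norm in the weak closure of one orbit. We also shorten the proof of his de Finetti theorem for primitive permutation groups.
\end{abstract}

\maketitle

\section{Introduction}

A group that preserves a measure class need not preserve any measure in that class: counterexamples exist already for the integers. Large permutation groups are more rigid. Nessonov~\cite{Nessonov} showed that for the full symmetric group $\Sym(\N)$, an equivalent invariant $\sigma$-finite measure can always be found, and Tsankov~\cite{Tsankov2024} turned this into a structure theorem for a much wider class of groups. The purpose of this note is to derive that theorem from the first properties of Hilbert space.

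A topological group $G$ is \emph{non-archimedean} if each identity neighborhood contains an open subgroup. Such a group is \emph{Roelcke precompact} if each open subgroup $U$ has only finitely many double cosets $UgU$. The main examples are the oligomorphic permutation groups, among them the automorphism groups of all countable $\aleph_0$-categorical structures. A subgroup $V \leq G$ is \emph{self-commensurating} if the only $g \in G$ for which $V \cap gVg^{-1}$ has finite index in both $V$ and $gVg^{-1}$ are the elements of $V$. We abbreviate ``probability measure-preserving'' to \emph{pmp}. The following is \cite[Theorem~1.1]{Tsankov2024}, in the more precise form given in Section~3.3 of that paper. There $G$ is also assumed to be Polish, which we will not need.

\begin{theorem}[Tsankov]
  \label{th:main}
  Let $G$ be a Roelcke precompact, non-archimedean group with a non-singular action on a $\sigma$-finite measure space $(\Omega, \mu)$. Then $\Omega$ has a countable partition into invariant sets $\Omega_i$ such that $G \actson \Omega_i$ is isomorphic to $\Ind_{V_i}^G(\alpha_i)$, where $V_i \leq G$ is open and self-commensurating and $\alpha_i$ is a pmp action of $V_i$. Consequently, $G$ preserves a $\sigma$-finite measure equivalent to $\mu$, and an ergodic action is isomorphic to a single $\Ind_V^G(\alpha)$.
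\end{theorem}

As in \cite{Tsankov2024}, the task is to find a non-zero function $u \geq 0$ in $L^2(\mu)$ that is fixed by an open subgroup $V$ and orthogonal to $g \cdot u$ for all $g \notin V$. Orthogonal non-negative functions have disjoint supports, so such a $u$ exhibits an induced action. The proof in \cite{Tsankov2024}, which is the only earlier one we know, obtains $u$ from three results. These are the classification of the unitary representations of $G$ \cite{Tsankov2012}, an orthogonality relation deduced from it for subspaces indexed by the lattice of algebraically closed sets of imaginaries, and the well-foundedness of that lattice, whose proof draws on \cite{EvansTsankov}.

We use none of these. If a vector has an open stabilizer, then the inner product takes finitely many values on its orbit, and so also on the weak closure of its orbit. This closure therefore contains a shortest non-zero vector $h$, and compactness forces $h$ to be orthogonal to all but finitely many of its translates. The sum of a suitable finite set of translates of $h$ is the required $u$. Only weak limits and sums are taken, so positivity is never lost. The facts about Hilbert space that we rely on are that closed balls are weakly compact, and that a non-empty, closed, convex set is weakly closed and has a unique element of least norm.

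The idea of searching the weak closure of an orbit for vectors with this orthogonality property is due to Chevalier and Hrushovski~\cite{ChevalierHrushovski} (see also \cite{Chevalier}), who call the resulting types \emph{asymptotically free}. By means of local stability theory, they decompose interpretable Hilbert spaces into pieces generated by such types, and they recover the classification of \cite{Tsankov2012} in the $\aleph_0$-categorical case. Lemma~\ref{l:minimal} below can be regarded as the first step of their decomposition. What we add is a direct proof of that step and the observation that, because it respects positivity, it suffices for Theorem~\ref{th:main}.

The other main result of \cite{Tsankov2024} concerns exchangeability. It extends de Finetti's theorem and an earlier generalization of it by Jahel and Tsankov~\cite{JahelTsankov}. The terminology is explained in Section~\ref{sec:deFinetti}.

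\begin{theorem}[Tsankov]
  \label{th:intro:deFinetti}
  Let $M$ be countable and let $G \leq \Sym(M)$ be primitive and without algebraicity. If $G$ has uniform non-algebraicity, or if its point stabilizers are boundedly maximal, then the ergodic $G$-invariant probability measures on $[0,1]^M$ are product measures.
\end{theorem}

The original proof first establishes conditional independence over a tail $\sigma$-field, using Neumann's lemma and reverse martingale convergence, and then analyzes how that $\sigma$-field is generated. We keep its last step and replace everything before it by one orthogonal projection. This gives the general, intransitive form of the result as well (Theorem~\ref{th:deFinetti}). The proofs of the two theorems are independent of each other.


\section{Orbits in unitary representations}
\label{sec:orbits}

In this section, $G$ is a Roelcke precompact, non-archimedean group and $G \actson \cH$ is a strongly continuous unitary representation. We write $G_x$ for the stabilizer of $x \in \cH$.

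\subsection{Vectors of minimal norm}

\begin{lemma}
  \label{l:minimal}
  Let $f \in \cH$ be a non-zero vector with open stabilizer. Then the weak closure of $G \cdot f$ contains a non-zero vector $h$ with open stabilizer that is orthogonal to all but finitely many elements of $G \cdot h$.
\end{lemma}
\begin{proof}
  Let $X$ be the weak closure of $G \cdot f$; it is $G$-invariant and weakly compact. The function $g \mapsto \ip{g \cdot f}{f}$ is constant on the double cosets of $G_f$, so its range $S$ is finite. We have $\ip{x}{y} \in S$ for $x, y \in G \cdot f$. Taking weak limits first in $x$ and then in $y$ gives
  \[
    \ip{x}{y} \in S \quad \text{for all } x, y \in X.
  \]
  Hence only finitely many norms and distances occur in $X$. In particular, $X$ is discrete in the norm topology, so all of its elements have open stabilizers.

  Choose $h \in X \setminus \{0\}$ of minimal norm and consider
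  \[
    N = \bigl\{ x \in X : \nm{x} \leq \nm{h} \text{ and } \ip{x}{h} \in S \setminus \{0\} \bigr\}.
  \]
  This set is weakly closed in $X$, so it is weakly compact. By the minimality of $\nm{h}$, it lies on the sphere of radius $\nm{h}$. On that sphere, the weak and the norm topologies agree, because $\nm{x-y}^2 = 2\nm{h}^2 - 2\operatorname{Re}\ip{x}{y}$. Thus $N$ is compact and discrete, that is, finite. It contains every element of $G \cdot h$ not orthogonal to $h$.
\end{proof}

\begin{example}
  Let $\Sym(\N)$ act on $\ell^2(\N \sqcup [\N]^2)$ and take $f = \delta_0 + \delta_1 + \delta_{\{0,1\}}$. Infinitely many translates of $f$ fail to be orthogonal to $f$. Passing to the weak closure adds $0$ and the vectors $\delta_n$, $n \in \N$, and the proof selects one of the $\delta_n$.
\end{example}

\subsection{Orthogonal blocks}

The finitely many exceptions in Lemma~\ref{l:minimal} are absorbed by a standard construction with finite suborbits.

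\begin{lemma}
  \label{l:blocks}
  Suppose that $h \in \cH$ has an open stabilizer and is orthogonal to all but finitely many elements of $G \cdot h$. Then there is a finite set $B$ with $h \in B \subseteq G \cdot h$ whose setwise stabilizer $V$ is open and self-commensurating, and such that $g \cdot B \perp B$ for all $g \notin V$.
\end{lemma}
\begin{proof}
  For $x \in G \cdot h$, put
  \[
    B_x = \{ y \in G \cdot h : G_x \cdot y \text{ is finite} \}.
  \]
  The orbits of $G_x$ on $G \cdot h$ correspond to the double cosets of $G_x$, so there are finitely many of them and $B_x$ is finite. As $B_{g \cdot x} = g \cdot B_x$, all sets $B_x$ have the same size. If $y \in B_x$, then $G_x \cap G_y$ has finite index in $G_x$, so $B_y \subseteq B_x$ and hence $B_y = B_x$. Since also $x \in B_x$, the sets $B_x$ form a $G$-invariant partition of $G \cdot h$.

  Distinct blocks of this partition are orthogonal. Indeed, if $x, y \in G \cdot h$ and $\ip{y}{x} \neq 0$, then no element of $G_x \cdot y$ is orthogonal to $x$, so $G_x \cdot y$ is finite by the hypothesis and $y \in B_x$.

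  Take $B = B_h$. Its stabilizer $V$ contains $G_h$, so it is open, and $g \cdot B \perp B$ for $g \notin V$. Finally, suppose that $V \cap gVg^{-1}$ has finite index in $V$. This subgroup preserves the finite set $g \cdot B$, so $g \cdot h$ has a finite orbit under $V$, and therefore under $G_h$. Then $g \cdot h \in B \cap g \cdot B$, whence $g \in V$.
\end{proof}


\section{The structure of non-singular actions}
\label{sec:non-singular}

\subsection{Non-singular and induced actions}

We follow the conventions of \cite{Tsankov2024}. Let $(\Omega, \mu)$ be a $\sigma$-finite measure space; sets and functions are measurable and are considered modulo null sets. An automorphism $g$ of the Boolean algebra of such sets also acts on functions, by a map that we write $f \mapsto f \circ g^{-1}$. It defines a unitary \emph{Koopman operator} on $L^2(\mu)$ by
\[
  g \cdot f = \Bigl( \frac{d g_* \mu}{d \mu} \Bigr)^{1/2} (f \circ g^{-1}).
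\]
A \emph{non-singular action} of $G$ is an action by such automorphisms whose Koopman representation is strongly continuous. An \emph{isomorphism} of actions is an equivariant isomorphism of the Boolean algebras. For $f \geq 0$ in $L^2(\mu)$, write $\supp f = \{f > 0\}$. The formula above shows that
\begin{equation}
  \label{eq:koopman}
  g \cdot f \geq 0, \qquad \supp (g \cdot f) = g \cdot \supp f, \qquad (g \cdot f)^2 \mu = g_*(f^2 \mu).
\end{equation}

Let $V \leq G$ be open of countable index and let $\alpha$ be a pmp action of $V$ on $(E, \nu)$. Fix a set $T$ of representatives of the left cosets of $V$. The \emph{induced action} $\Ind_V^G(\alpha)$ is the action of $G$ on $T \times E$ given, for $t \in T$ and $A \subseteq E$, by
\begin{equation}
  \label{eq:induced}
  g \cdot (\{t\} \times A) = \{t'\} \times (v \cdot A), \quad \text{where } gt = t'v,\ t' \in T,\ v \in V.
\end{equation}
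Here $T \times E$ carries the product of the counting measure and $\nu$, which is $\sigma$-finite and $G$-invariant.

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Call an invariant set \emph{good} if it is non-null and the action on it is isomorphic to $\Ind_V^G(\alpha)$ with $V$ open and self-commensurating and $\alpha$ pmp. We show that every non-null invariant set $D$ contains a good set. The cone
  \[
    P = \{ f \in L^2(\mu) : f \geq 0 \text{ and } \supp f \subseteq D \}
  \]
  is $G$-invariant, closed, and convex, and so also weakly closed.

  First we find a non-zero $f \in P$ with open stabilizer, by the usual Alaoglu--Birkhoff argument (cf.\ \cite[Lemma~3.1]{Tsankov2012}). Take a unit vector $f_0 \in P$ and an open subgroup $U$ with $\nm{g \cdot f_0 - f_0} \leq 1/2$ for all $g \in U$. Let $f$ be the element of least norm in the closed convex hull of $U \cdot f_0$. It belongs to $P$, it is fixed by $U$ by uniqueness, and it is non-zero because $\nm{f - f_0} \leq 1/2$.

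  Apply Lemma~\ref{l:minimal} to $f$ to obtain $h \in P \setminus \{0\}$, and then Lemma~\ref{l:blocks} to $h$ to obtain $B \subseteq P$ and $V$. The sum $\sum_{x \in B} x$ dominates $h$, so it is non-zero; let $u \in P$ be its normalization. Then $u$ is fixed by $V$, and $g \cdot u \perp u$ for $g \notin V$.

  Put $E = \supp u$ and $\nu = u^2 \mu$. By \eqref{eq:koopman}, $V$ preserves $E$ and the probability measure $\nu$, which is equivalent to $\mu|_E$. This defines a pmp action $\alpha$ of $V$ on $(E, \nu)$. It is continuous because $\varphi \mapsto \varphi u$ is a $V$-equivariant isometry of $L^2(\nu)$ into $L^2(\mu)$. For $g \notin V$, the functions $u$ and $g \cdot u$ are non-negative and orthogonal, so $g \cdot E \cap E = \emptyset$. Thus, if $T$ is a set of representatives for $G/V$, the non-null sets $t \cdot E$, $t \in T$, are pairwise disjoint. By $\sigma$-finiteness, $T$ is countable. The union of these sets is an invariant subset of $D$, and
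  \[
    \bigsqcup_{t \in T} \{t\} \times A_t \longmapsto \bigsqcup_{t \in T} t \cdot A_t \qquad (A_t \subseteq E)
  \]
  identifies the Boolean algebra of $T \times E$ with that of the union. This map is equivariant, since $g \cdot (t \cdot A) = t' \cdot (v \cdot A)$ in the notation of \eqref{eq:induced}. So the union is good.

  Now let $(\Omega_i)$ be a maximal family of pairwise disjoint good sets. It is countable by $\sigma$-finiteness. The complement of its union is invariant and contains no good set, so it is null. This is the required partition, and it has only one member if the action is ergodic. Transporting to each $\Omega_i$ the invariant measure of the induced action and summing over $i$ gives an invariant $\sigma$-finite measure equivalent to $\mu$.
\end{proof}


\section{De Finetti's theorem for primitive groups}
\label{sec:deFinetti}

Let $M$ be a countable set and let $G \leq \Sym(M)$ be any permutation group. For a finite $A \subseteq M$, let $G_{(A)}$ be its pointwise stabilizer. The group has \emph{no algebraicity} if, for all finite $A$, every orbit of $G_{(A)}$ outside $A$ is infinite. It is \emph{primitive} if it is transitive and its point stabilizers are maximal subgroups. The two uniformity conditions of \cite{Tsankov2024} are the following.
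\begin{enumerate}
\item \label{i:una} \emph{Uniform non-algebraicity}: for every $a \in M$ and every sequence $\bar b$ in $M \setminus \{a\}$, there are $a' \neq a''$ and a sequence $\bar b'$ in $M$ such that, for each $n$, the tuples $(a, \bar b|_n)$, $(a', \bar b'|_n)$, and $(a'', \bar b'|_n)$ lie in one $G$-orbit.
\item \label{i:bm} \emph{Boundedly maximal stabilizers}: for every $a \in M$, there is $d$ such that $G = (G_a \cup \{g, g^{-1}\})^d$ for all $g \in G \setminus G_a$.
\end{enumerate}

Let $\mu$ be a Borel probability measure on $[0,1]^M$ invariant under the action of $G$ that permutes the coordinates $\xi_a$, $a \in M$. Let $\cJ$ be the $\sigma$-field of events fixed by $G$ modulo null sets; $\mu$ is \emph{ergodic} if $\cJ$ is trivial. An event belongs to the \emph{dynamical tail $\sigma$-field} $\cT$ if, for every finite $A \subseteq M$, it is a limit in measure of events each of which is fixed by $G_{(B)}$ for some finite $B$ disjoint from $A$. Theorem~\ref{th:intro:deFinetti} is a special case of the following statement from \cite[Section~4]{Tsankov2024}.

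\begin{theorem}[Tsankov]
  \label{th:deFinetti}
  Suppose that $G$ has no algebraicity, that every $G_a$ is a maximal subgroup of $G$, and that \ref{i:una} or \ref{i:bm} holds. Then the variables $\xi_a$ are conditionally independent over $\cJ$, and $\cT = \cJ$.
\end{theorem}

We work in the real Hilbert space $L^2(\mu)$. For finite $A \subseteq M$, let $\cH_A$ be the subspace of vectors fixed by $G_{(A)}$. The orthogonal projection onto $\cH_\emptyset$ is the conditional expectation $\E_\cJ$. For $a \in M$, put
\[
  \cK_a = \overline{\bigcup \{ \cH_A : A \subseteq M \setminus \{a\} \text{ finite} \}}.
\]
The union is directed, so $\cK_a$ is a closed subspace. It is $G_a$-invariant and contains $\cH_\emptyset$. The next lemma is the last step of the proof in \cite{Tsankov2024}, rewritten for vectors.

\begin{lemma}
  \label{l:fixed}
  Under the hypotheses of Theorem~\ref{th:deFinetti}, every $\eta \in \cK_a$ fixed by $G_a$ is fixed by $G$.
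\end{lemma}
\begin{proof}
  The function $\ell(g) = \nm{g \cdot \eta - \eta}$ is subadditive, satisfies $\ell(g^{-1}) = \ell(g)$, and vanishes on $G_a$. Let $\bar b$ enumerate $M \setminus \{a\}$, let $A_n$ be the set of its first $n$ terms, and let $\varepsilon_n$ be twice the distance from $\eta$ to $\cH_{A_n}$. Then $\varepsilon_n \to 0$ and $\ell \leq \varepsilon_n$ on $G_{(A_n)}$.

  If \ref{i:una} holds, there are $a' \neq a''$ and elements $p_n, q_n \in G$ that agree on $A_n$, with $p_n \cdot a = a'$ and $q_n \cdot a = a''$. As $G_a$ fixes $\eta$, the vectors $p_n \cdot \eta$ and $q_n \cdot \eta$ do not depend on $n$. Their distance is $\ell(p_n^{-1} q_n) \leq \varepsilon_n$, so they are equal. The stabilizer of $\eta$ thus contains $G_a$ and $p_1^{-1} q_1 \notin G_a$, and by maximality it is $G$.

  If \ref{i:bm} holds, use the absence of algebraicity to pick $g_n \in G_{(A_n)} \setminus G_a$. Since $G = (G_a \cup \{g_n, g_n^{-1}\})^d$, we have $\ell \leq d \varepsilon_n$ on all of $G$ for every $n$. Hence $\ell = 0$.
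\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deFinetti}]
  Let $\varphi$ be a bounded Borel function of $\xi_a$ and let $Q$ be the orthogonal projection onto $\cK_a$. As $Q$ commutes with $G_a$, the vector $Q\varphi$ is fixed by $G_a$, so $Q\varphi \in \cH_\emptyset$ by Lemma~\ref{l:fixed}. Since $\cH_\emptyset \subseteq \cK_a$, it follows that $Q\varphi = \E_\cJ \varphi$, that is,
  \begin{equation}
    \label{eq:orth}
    \varphi - \E_\cJ \varphi \perp \cK_a.
  \end{equation}
  Let $a_1, \dots, a_n$ be distinct, let $\varphi_i$ be a bounded Borel function of $\xi_{a_i}$, and let $\psi \in \cH_B$ for a finite set $B$ containing none of the $a_i$. Then
  \begin{equation}
    \label{eq:product}
    \int \psi \, \varphi_1 \cdots \varphi_n \, d\mu = \int \psi \, (\E_\cJ \varphi_1) \cdots (\E_\cJ \varphi_n) \, d\mu.
  \end{equation}
  Indeed, \eqref{eq:orth} lets us replace $\varphi_i$ by $\E_\cJ \varphi_i$ one index at a time, because the product of the other factors always lies in $\cH_{B \cup \{a_j : j \neq i\}} \subseteq \cK_{a_i}$.

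  With $B = \emptyset$, \eqref{eq:product} says that $\E_\cJ(\varphi_1 \cdots \varphi_n) = \prod_i \E_\cJ \varphi_i$, which is conditional independence. By approximation, \eqref{eq:product} also holds when $\psi$ is the indicator of an event in $\cT$. Then $\psi - \E_\cJ \psi$ is orthogonal to all products $\varphi_1 \cdots \varphi_n$. These span a dense subspace, so $\psi = \E_\cJ \psi$ and $\cT \subseteq \cJ$. For the reverse inclusion, take $B = \emptyset$ in the definition of $\cT$.
\end{proof}

\begin{remark}
  As noted in \cite{Tsankov2024}, a primitive, Roelcke precompact group with no algebraicity satisfies both uniformity conditions. For \ref{i:bm}, let $k$ be the number of double cosets of $G_a$, let $g \notin G_a$, and put $W = G_a \{1, g, g^{-1}\} G_a$. The powers of $W$ are increasing unions of double cosets, so they are constant from $W^k$ on. Thus $W^k$ is a subgroup properly containing $G_a$, and $d = 3k$ works.

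  For \ref{i:una}, note that every open subgroup has finitely many orbits on $M$, so by induction $G$ has finitely many orbits on each $M^m$. Choose $a_n \neq a$ in the orbit of $a$ under the stabilizer of $\bar b|_n$. Along a subsequence of $n$, the $G$-orbit of $(a, a_n, \bar b|_m)$ is eventually equal to some $O_m$, for every $m$. As $O_{m+1}$ projects onto $O_m$, we can choose $a', a'', \bar b'$ one coordinate at a time with $(a', a'', \bar b'|_m) \in O_m$ for all $m$, and these witness \ref{i:una}.
\end{remark}

\end{document}
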